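\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\A{\mathbb{A}}
\def\pa{\partial}
\def\na{\nabla}
\def\de{\delta}
\def\la{\lambda}
\def\al{\alpha}
\def\ka{\kappa}
\def\ve{\varepsilon}
\def\tp#1{{}^\ast\!#1}
\def\np#1{{}_\circ#1}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title{Lapse and shift do not determine the evolution\\ of the Holst model with $\beta=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy problem produced by the canonical analysis of the Holst model with Barbero parameter $\beta=0$, in every dimension $n+1\ge3$ and with freely prescribed lapse and shift. Counting equations suggests that the initial data determine all fields once the gauge fields are given. We prove that this is false for smooth fields. On the flat torus there is a smooth positive lapse for which the same initial data have two smooth evolutions with zero shift. Both satisfy all constraints, and no spatial diffeomorphism or rotation of the frame relates them.

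We also find the exact regularity at which local uniqueness is lost: it holds in the Gevrey class $G^\sigma$ if and only if $\sigma\le2$. The same statements hold for the standard ADM equations. In particular, the index $2$ in Choquet-Bruhat's theorem for arbitrary lapse and shift cannot be raised, even if one asks for uniqueness alone.
\end{abstract}

\section{Introduction}

General Relativity can be written in terms of a frame and an independent spin connection. The Holst model \cite{Holst} is the version of this formulation on which Loop Quantum Gravity is built. Once spacetime is foliated, its field equations split into constraints and evolution equations, in which the lapse and the shift appear as free functions.

Ciccarelli and Fatibene \cite{CF} carried out this splitting in dimension $3+1$, for Barbero parameter $\beta=0$ and with no restriction on lapse and shift. They concluded that the equations match in number the field components to be determined, and they left higher dimensions and the propagation of constraints for future work. Those two points can be settled with known results. Canonical analyses in any dimension are given in \cite{Montesinos,FB}, a recent treatment of the Holst action is \cite{BMVV}, and propagation follows from the Bianchi identities \cite{Frittelli,CB}.

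Here we address the question behind the count: {\it do the equations determine the fields?} Geometric uniqueness \cite{CBG,Ringstrom} says that two solutions with the same data are locally isometric. It does not say that equal lapse and shift force the isometry to be the identity.

The closest earlier results are the following. Choquet-Bruhat \cite{CB} proved that the $3+1$ equations with arbitrary lapse and shift are well posed in the Gevrey class of index $2$; see also the discussion in \cite{Rendall}. Khokhlov and Novikov \cite{KN} linearised the gauge conditions and froze the coefficients. They found that a lapse which varies in space makes perturbations of frequency $k$ grow at a rate of order $\sqrt k$. This points to a loss of continuous dependence, which is compatible with uniqueness, as in the Cauchy problem for the Laplace equation.

We show that uniqueness itself fails for the full nonlinear equations, in every Gevrey class of index greater than $2$ (Theorem \ref{thm:main}). To our knowledge no such example was known, even in the smooth class.

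The proof borrows ideas from other areas. Passing through modes of increasing frequency in two alternating directions is the method of Pli\'s \cite{Plis} and Miller \cite{Miller} for linear elliptic and parabolic equations. Counterexamples for weakly hyperbolic equations go back to De Giorgi and Leray \cite{Leray}, and nonlinear ones to M\'etivier \cite{Metivier}. In those works the equation is designed together with the solution. Here the equation is given and only one real function, the lapse, is free. We therefore pass from one mode to the next by solving a control problem, linearised around an auxiliary control as in Coron's return method \cite{Coron}.

Section \ref{sec:model} recalls the model. In Section \ref{sec:can} we split its equations, state the theorem and prove the uniqueness part. Section \ref{sec:two} contains the construction, and Section \ref{sec:sum} collects the results. The proofs of three lemmas are placed in the appendices.

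\section{Holst model}\label{sec:model}

\subsection{Ashtekar-Barbero-Immirzi variables on spacetime}

Let $M$ have dimension $n+1\ge3$. The fields are a spin coframe $e^a$, which induces a metric $g$, and a $\mathrm{Spin}(n,1)$-connection $\hat\omega^{ab}$. Indices $a,b,\dots$ run from $0$ to $n$. Frame indices $i,j,\dots$ and space indices $A,B,\dots$ run from $1$ to $n$.

After a reduction to $\mathrm{Spin}(n)$, the splitting with $\beta=0$ exists in all dimensions \cite{OF}. It gives a $\mathrm{Spin}(n)$-connection and the Immirzi tensor,
\[
\A^{ij}=\hat\omega^{ij},\qquad k^i=\hat\omega^{0i}.
\]
All bundles will be trivial in our examples.

\subsection{Field equations}

The Lagrangian is $(\hat R-2\Lambda)\,\mathrm{vol}_g$. For $n=3$ one adds the Holst term, a multiple of $\gamma^{-1}\hat R^{ab}\wedge e_a\wedge e_b$ with real $\gamma\ne0$. Varying $\hat\omega$ gives an equation for its torsion $\Theta$,
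\[
\Theta^c{}_{ab}+\de^c_a\Theta^d{}_{bd}-\de^c_b\Theta^d{}_{ad}=0 .
\]
The Holst term only composes this equation with a real combination of the identity and the Hodge star on bivectors, which is invertible because $*^2=-1$. The trace gives $(n-1)\Theta^d{}_{ad}=0$, so $\Theta=0$ and $\hat\omega$ is the Levi-Civita connection $\tilde\omega$. The Holst term then drops out of the frame equation by the first Bianchi identity. The field equations are therefore equivalent to
\begin{equation}\label{eq:field}
\hat\omega=\tilde\omega,\qquad \mathrm{Ric}(g)=\tfrac{2\Lambda}{n-1}\,g .
\end{equation}

\section{Canonical analysis of the field equations}\label{sec:can}

\subsection{Decomposition of the fields and of the equations}

The material of this subsection is standard. Let $M$ be foliated by spacelike leaves $S_t\simeq S$ with unit normal $\vec n$, and write $\pa_t=N\vec n+N^A\pa_A$ with $N>0$. Adapt the frame so that $e_0=\vec n$. The leaves have metric $q_{AB}=e^i_Ae^i_B$, Levi-Civita derivative $D_A$ and extrinsic curvature $\chi_{AB}$, with trace $\chi$. As in \cite{CF}, $\tp(\cdot)$ and $\np(\cdot)$ are the tangent and normal projections, and $\de_m$ is $\pa_t$ minus the Lie derivative along the shift.

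\paragraph{Splitting the equations.} The components of $\hat\omega=\tilde\omega$ other than $\np\A$ are
\begin{equation}\label{eq:alg}
\tp\A^{ij}=\tp\tilde\omega^{ij},\qquad \tp k^i_A=-e^{iB}\chi_{BA},\qquad \np k^i=N^{-1}e^{iB}D_BN .
\end{equation}
The Gauss and Codazzi equations give the Hamiltonian and momentum constraints
\begin{equation}\label{eq:con}
R(q)+\chi^2-\chi_{AB}\chi^{AB}=2\Lambda,\qquad D_B\chi^B{}_A-D_A\chi=0 .
\end{equation}
The component $\np\A$, the definition of $\chi_{AB}$ and the tangent part of the Ricci equation give
\begin{equation}\label{eq:evo}
\boxed{\begin{aligned}
\de_me^i_A&=-N\chi_A{}^Be^i_B-N\,\np\A^i{}_je^j_A,\\
\de_m\chi_{AB}&=N\big(R_{AB}(q)+\chi\chi_{AB}-2\chi_{AC}\chi^C{}_B-\tfrac{2\Lambda}{n-1}q_{AB}\big)-D_AD_BN .
\end{aligned}}
\end{equation}
The first line implies $\de_mq_{AB}=-2N\chi_{AB}$, so $(q_{AB},\chi_{AB})$ solves the ADM equations. We call $N$, $N^A$ and $\np\A^{ij}$ the {\it gauge fields}.

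For $n=3$ this list differs from that of \cite{CF} in two respects. First, the three equations $F^i_{BC}E^C_i=0$ of \cite{CF} reduce to the first Bianchi identity of $q$ once \eqref{eq:alg} holds. Second, the momentum constraint in \eqref{eq:con} is not an identity for zero shift: for $g=-dt^2+dx^2+e^{2tx}dy^2+dz^2$ its $x$-component equals $1$ at $t=0$.

\paragraph{Propagation of the constraints.} Let $E=\mathrm{Ric}-\frac12Rg+\Lambda g$. Equations \eqref{eq:evo} imply $E_{AB}=E(\vec n,\vec n)q_{AB}$. The identity $\na^\mu E_{\mu\nu}=0$ is then a linear homogeneous symmetric hyperbolic system for $E(\vec n,\cdot)$. Hence \eqref{eq:con} holds in the domain of dependence of $S_0$ if it holds on $S_0$ \cite{Frittelli,CB}.

\subsection{The Cauchy problem}

A function belongs to the Gevrey class $G^\sigma$ if on each compact set its derivatives of order $m$, in all variables, are bounded by $C^{m+1}m!^\sigma$. For $\sigma\ge1$ these classes are stable under products, composition, inversion of maps and solution of ordinary differential equations with parameters \cite{Komatsu}.

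\begin{thm}\label{thm:main}
Let $n\ge2$ and consider the system \eqref{eq:alg}--\eqref{eq:evo}.
\begin{enumerate}
\item[(a)] Two solutions of class $G^2$ with the same gauge fields and the same initial data coincide near $S_0$.
\item[(b)] Let $\Lambda=0$ and $S=\R^n$. For some $t_*>0$ there are two solutions on $(-\infty,t_*]\times S$ with the same lapse $N>0$ and with $N^A=0$, $\np\A=0$, such that:
\begin{itemize}
\item all fields, including $N$, belong to $G^\sigma$ for every $\sigma>2$;
\item for $t\le0$ both solutions are $N=1$, $e^i=dx^i$, $\A=0$, $k^i=0$;
\item there are times $T_j\downarrow0$ at which $\chi_{AB}\equiv0$ for the first solution, while for the second $\chi_{AB}\not\equiv0$ on any given nonempty open subset of $S$ when $j$ is large.
\end{itemize}
\item[(c)] Statement (b) holds on the torus $S=\T^n$, with $C^\infty$ in place of $G^\sigma$.
\end{enumerate}
\end{thm}

Parts (b) and (c) are the new results. For $n=3$, part (a) belongs to the Gevrey theory of \cite{CB}. We include a direct proof valid for all $n$.

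\subsection{Uniqueness in $G^2$}

We work near a point of $S_0$ and remove the shift by following its flow. The two metrics $g_1,g_2$ are Einstein and have the same data. By geometric uniqueness \cite{CBG,Ringstrom} there is a local diffeomorphism $X_2$, fixing $S_0$ pointwise and preserving the time orientation, with $X_2^*g_1=g_2$. It is the composition of one normal exponential map with the inverse of the other, so it is $G^2$.

Let $X_1=\mathrm{id}$. Then $\pa_tX_r=N\vec n_r$ for $r=1,2$, where $\vec n_r$ is the $g_1$-unit normal of $X_r(t,\cdot)$. In coordinates put $Z=X_2-X_1$ and $\nu=\vec n_1+\vec n_2$. Let $\langle\,,\rangle$ be $g_1$ at $X_1$, and let $O(Z)$ denote terms linear in $Z$ with $G^2$ coefficients. The normalisation and orthogonality of the $\vec n_r$ give
\[
\langle Z_t,\nu\rangle=O(Z),\qquad \langle Z_t,\pa_A(X_1+X_2)\rangle=-N\langle\nu,\pa_AZ\rangle+O(Z).
\]
Near $S_0$ the vectors $\nu$ and $\pa_A(X_1+X_2)$ form a basis. Thus $\phi=\langle Z,\nu\rangle$ satisfies
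\[
\phi_t=O(Z),\qquad Z_t=a^A\pa_A\phi+O(Z),\qquad a^A\in G^2 .
\]

On a small closed ball in $S$ set $|u|_r=\sum_\al r^{|\al|}\al!^{-2}\sup|\pa_x^\al u|$. These norms are submultiplicative. For a small $r_0$ they are bounded on all the functions above, and $|\pa_Au|_{r'}\le C(r-r')^{-2}|u|_r$ for $r_0/2\le r'<r\le r_0$. Gronwall's lemma gives, for $t\ge0$,
\[
|Z(t)|_{r'}\le \frac{C}{(r-r')^2}\int_0^t\!\!\int_0^{t'}|Z(t'')|_r\,dt''dt' .
\]
Iterating $m$ times with steps $r_0/2m$, we get $|Z(t)|_{r_0/2}\le C(Cm^2t^2)^m/(2m)!$. This tends to $0$ for small $t$, and negative times are treated in the same way. Hence $g_1=g_2$. The frames agree by the first line of \eqref{eq:evo}, and the connections agree by \eqref{eq:alg}. This proves (a).

\section{Two foliations with the same lapse and shift}\label{sec:two}

It suffices to prove (b) and (c) for $n=2$, since we can then take the product with a flat factor. The Immirzi tensor plays no further role, and from now on $k$ denotes a frequency.

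\subsection{Reduction to an equation for a displacement}

Let $g_0=-dt^2+dx^2+dy^2$. We look for a small displacement $Z=(f,\xi^x,\xi^y)$ and a small velocity $v=(v^x,v^y)$, both $2\pi$-periodic in $x$ and $y$. We require that $u=\pa_t+v^A\pa_A$ be orthogonal to a foliation, and that $\Phi=\mathrm{id}+Z$ satisfy
\begin{equation}\label{eq:ker}
\boxed{(\Phi^*g_0-g_0)(u,\cdot)=0 .}
\end{equation}
In coordinates adapted to $u$ and to its orthogonal leaves, the flat metrics $g_0$ and $\Phi^*g_0$ then have zero shift and the same lapse.

Put $h_{AB}=\pa_A\xi^B+\pa_B\xi^A$. Up to terms quadratic in the derivatives of $Z$, the components of \eqref{eq:ker} are $\xi_t-\na f+hv=0$ and $-2f_t+v\cdot(\xi_t-\na f)=0$. Its linear part is therefore the system $Z_t=\mathcal L_vZ$ given by
\begin{equation}\label{eq:lin}
\xi_t=\na f-hv,\qquad f_t=-\tfrac12h(v,v).
\end{equation}
By the implicit function theorem, for small $v$ and small derivatives, \eqref{eq:ker} is equivalent to
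\begin{equation}\label{eq:nl}
Z_t=\mathcal L_vZ+Q(v,\na Z).
\end{equation}
Here $Q$ is real analytic near $0$, and $Q=O(|\na Z|^2)$.

We shall build a nonzero solution of \eqref{eq:nl} which reaches zero in finite time, and then reverse time. The construction has infinitely many stages. In each stage an acceleration along $x$ damps a mode oscillating in $x$, while a much smaller mode oscillating in $y$ survives and becomes dominant. The next stage starts with a small control, which removes the errors and creates a new mode in $x$. Then the two directions exchange roles.

\subsection{Choosing the parameters}

For $j\ge3$ let $\tau_j=1/(j\log^2j)$, and choose gains $L_j$ and integer frequencies $k_j$ by
\[
\text{(b):}\quad L_j=e^{j/\log j},\quad k_j=\big\lceil L_j^2e^{j/\log^2j}\big\rceil;\qquad\qquad
\text{(c):}\quad L_j=j^2,\quad k_j=2^j .
\]
With a small constant $\ka>0$, define radii and amplitudes
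\[
\rho_j=\ka L_j/k_j,\qquad \de_j=\rho_j/(2\sqrt j),\qquad A_j=\exp\Big(-\sum_{3\le i<j}L_i\Big).
\]
In both cases $\sum\tau_j<\infty$ and, for large $j$,
\begin{equation}\label{eq:par}
\begin{gathered}
L_{j+1}/L_j\to1,\qquad \log k_j=o(L_j),\qquad L_j=o\big(\log(1/A_j)\big),\\
k_j^{-1}\le\rho_j\le\tau_j,\qquad \tfrac25\rho_j\le\rho_{j+1}\le\rho_j-2\de_j .
\end{gathered}
\end{equation}

Stage $j$ consists of a {\it control interval} $I_j=[t_j,t_j']$ and a {\it damping interval} $J_j=[t_j',t_{j+1}]$, each of length $\tau_j$. We describe even stages; in odd stages $x$ and $y$ are exchanged. Within a stage we write $\tau,L,k$ without the index.

\paragraph{Notation.} The norm $\|\cdot\|_\rho$ is the supremum of a periodic holomorphic function on $|\Im x|,|\Im y|<\rho$. Such a function is called real if it is real at real points, and $\Re$ denotes the holomorphic extension of the real part.

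We write $X\lesssim Y$ if $X\le e^{C\ka L}Y$ for all large $j$, with $C$ independent of $j$ and $\ka$. This absorbs every factor $e^{o(L)}$, in particular powers of $k$. Only finitely many such constants $C$ occur, and we fix $\ka$ so that $C\ka<1/100$ for all of them. Constants which may depend on $\ka$ in an exponent are written $C_\ka$.

Finally, let $\mathcal G=\bigcap_{\vartheta>1}G^\vartheta$. This class contains cutoff functions, which can be built from $\exp(-e^{1/s})$.

\subsection{The damping intervals}

On $J_j$ the velocity has the form $(v(t,x),0)$, and we put $D=\pa_t+v\pa_x$.

\begin{lma}\label{lma:damp}
For large $j$ there is a real $v(t,x)$ on $J_j$, vanishing to infinite order at both ends and holomorphic on $|\Im x|<1$, where
\begin{equation}\label{eq:vb}
\sup|v|=o(1),\qquad \tau|v_x|\le1/j,\qquad \tau^2|Dv|\le CL^2/k .
\end{equation}
For this velocity, \eqref{eq:lin} has a real solution $(f,\xi^x,0)$, independent of $y$, whose initial value $B_j$ and final value $B_j^+$ satisfy
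\[
\|B_j\|_{11\rho_j}\lesssim1,\qquad \|B_j^+\|_{\rho_j}\lesssim e^{-2L}.
\]
Let $\la_0=\pa_x\xi^x$ and $\la_1=\tau\pa_x^2f$ at the initial time. There are real functions $d_0,d_1$ with
\begin{equation}\label{eq:bez}
d_0\la_0+d_1\la_1=1,\qquad \|d_0\|_{\rho_j}+\|d_1\|_{\rho_j}\lesssim1 .
\end{equation}
Moreover, every real interval of length $2\pi/k$ contains a point where $|\la_1|\gtrsim1$.
\end{lma}

The proof is in Appendix \ref{app:damp}. The next lemma says that the same velocity has little effect on modes oscillating in $y$, and it bounds the growth of errors.

\begin{lma}\label{lma:stab}
Let $v$ be as in Lemma \ref{lma:damp}.
\begin{enumerate}
\item[(i)] Suppose that a final value at $t_{j+1}$ is holomorphic and $\lesssim1$ on $|\Im x|<\frac12$, $|\Im y|<4\rho_j$. Then the corresponding solution of \eqref{eq:lin} satisfies $\|Z\|_{3\rho_j}\lesssim1$ on $J_j$.
\item[(ii)] Let $\de_j\le\de\le\rho_j$, $\de<\rho\le3\rho_j$ and $\Gamma=\exp(C_\ka L\rho_j/\de)$. Let $Z^\flat$ solve \eqref{eq:nl} on $J_j$ up to a remainder $r$, with $\|Z^\flat\|_\rho\le e^{-L}$. If
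\[
m:=\|Z_{\rm in}-Z^\flat(t_j')\|_\rho+\sup_t\|r\|_\rho\le\Gamma^{-2},
\]
then the solution of \eqref{eq:nl} with $Z(t'_j)=Z_{\rm in}$ exists on $J_j$, and $\|Z-Z^\flat\|_{\rho-\de}\le\Gamma m$. For the linear system \eqref{eq:lin} one has $\|Z\|_{\rho-\de}\le\Gamma\|Z_{\rm in}\|_\rho$ for all data.
\end{enumerate}
\end{lma}

The proof is in Appendix \ref{app:ck}.

\subsection{The control intervals}

On $I_j$ let $s=(t-t_j')/\tau\in[-1,0]$. A {\it control} is a function
\[
\eta=\sum_pb_p''(s)V_p(x,y),\qquad \|\eta\|_\rho:=\max_p\|V_p\|_\rho .
\]
The {\it profiles} $b_p\in\mathcal G$ have compact support in $(-1,0)$. They form a finite list, independent of $j$, which is fixed in Appendix \ref{app:con}. We take $u$ orthogonal to the level sets of $T=t-\eta/\tau$, which means
\begin{equation}\label{eq:veta}
\tau v=\frac{\na\eta}{1-\tau^{-2}\eta_s}.
\end{equation}

\begin{lma}\label{lma:con}
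For large $j$ there is a real state $E_j$, holomorphic and $\lesssim1$ on $|\Im x|<10\rho_j$, $|\Im y|<\frac12$, with the following property. Let $Y,Y'$ be real, with
\[
\|Y-E_j\|_{\rho_j}\le e^{-0.9L},\qquad \|Y'-B_j\|_{\rho_j}\le e^{-0.9L}.
\]
Then there is a real control with $\|\eta\|_{\rho_j-\de_j}\le e^{-L/4}$ for which the solution of \eqref{eq:nl} with $Z(t_j)=A_jY$ exists on $I_j$ and satisfies
\[
\|Z\|_{\rho_j-\de_j}\lesssim A_j,\qquad \|Z(t_j')-A_jY'\|_{\rho_j-\de_j}\le A_je^{-jL}.
\]
\end{lma}

The proof is in Appendix \ref{app:con}.

\subsection{Joining the stages}

We start at a large index $j_0$ with $Z(t_{j_0})=A_{j_0}E_{j_0}$, and we show by induction that the controls can be chosen so that
\begin{equation}\label{eq:ind}
\boxed{\|Z(t_j)-A_jE_j\|_{\rho_j}\le A_je^{-0.9L_j}.}
\end{equation}

Solve \eqref{eq:lin} backwards on $J_j$ from the final value $E_{j+1}$, and call $E^-$ the value at $t_j'$. The directions are exchanged in stage $j+1$, and $10\rho_{j+1}\ge4\rho_j$. So Lemma \ref{lma:stab}(i) gives $\|E^-\|_{3\rho_j}\lesssim1$. By \eqref{eq:ind} we can apply Lemma \ref{lma:con} with the target
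\[
Y'=B_j+e^{-L}E^- .
\]

Let $Z^{\rm lin}$ solve \eqref{eq:lin} on $J_j$ with initial value $A_jY'$. Since $A_{j+1}=A_je^{-L}$,
\[
Z^{\rm lin}(t_{j+1})=A_{j+1}E_{j+1}+A_jB_j^+ .
\]
We now use Lemma \ref{lma:stab}(ii) three times. Its smallness hypotheses hold because $L=o(\log(1/A_j))$.
\begin{enumerate}
\item The linear bound with $\de=\rho_j/2$ gives $\|Z^{\rm lin}\|_{5\rho_j/2}\le A_je^{C_\ka L}$. Hence $Z^{\rm lin}$ solves \eqref{eq:nl} up to a remainder with $\|r\|_{2\rho_j}\le A_j^2e^{C_\ka L}$.
\item With $\de=\rho_j$ we obtain an exact solution $Z^\flat$ of \eqref{eq:nl} with initial value $A_jY'$, and $\|Z^\flat-Z^{\rm lin}\|_{\rho_j}\le A_j^2e^{C_\ka L}$.
\item With $\rho=\rho_j-\de_j$ and $\de=\de_j$, the solution $Z$ continues through $J_j$, and $\|Z-Z^\flat\|_{\rho_{j+1}}\le A_j\exp(-jL+2C_\ka\sqrt jL)$.
\end{enumerate}
Adding the errors, we get
\[
\|Z(t_{j+1})-A_{j+1}E_{j+1}\|_{\rho_{j+1}}\lesssim A_je^{-2L}=A_{j+1}e^{-L}.
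\]
Since $L_{j+1}/L_j\to1$, this proves \eqref{eq:ind} for $j+1$.

We have obtained an exact real solution of \eqref{eq:nl} on $[t_{j_0},t_\infty)$, where $t_\infty=\lim t_j<\infty$. It is smooth across the junctions, because $v$ vanishes there to infinite order. We also have
\begin{equation}\label{eq:size}
\|Z\|_{\rho_{j+1}}\le e^{-L}\ \text{ on }I_j\cup J_j,\qquad \|v\|_{\rho_{j+1}}\le e^{-L/5}\ \text{ on }I_j .
\end{equation}

\subsection{Regularity at the limiting time}

Extend $Z$ and $v$ by zero for $t\ge t_\infty$.

\paragraph{The smooth case (c).} On $J_j$ the derivatives of order $m$ of $v$ are $O(j^{C_m}2^{-j})$, by \eqref{eq:Tc} below. On $I_j$ they are $O(k^{C_m}e^{-L/5})$. The spatial derivatives of $Z$ are $O(k^{C_m}e^{-L})$ by \eqref{eq:size}, and its time derivatives are then estimated from \eqref{eq:nl}. All derivatives tend to zero uniformly, so the extensions are smooth.

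\paragraph{The Gevrey case (b).} Fix $\vartheta>1$. We claim that the derivatives of order $m$ in $(t,x,y)$ satisfy, at real points,
\begin{equation}\label{eq:gev}
|\pa^mZ|\le Ce^{-L/5}(C/\rho_j)^mm!^\vartheta\quad\text{on }I_j\cup J_j,
\end{equation}
and that $v$ satisfies the same bound on $I_j$.

Fix $m\ge1$ and a time $t_0$ in stage $j$. By \eqref{eq:veta} and \eqref{eq:vbb}, $v$ depends on time through finitely many fixed functions in $\mathcal G$, evaluated at $(t-t_j')/\tau$. Replace each of them by its Taylor polynomial of degree $m$ at $t_0$. Since $\rho_j\le\tau$, these polynomials are bounded independently of $m$ and $j$ on the complex disc $|t-t_0|<\rho_jm^{1-\vartheta}/C$.

Apply Lemma \ref{lma:ck} along the segments from $t_0$ to $t_0+\zeta$ in this disc, with $\zeta$ as a holomorphic parameter and $\de=\rho_{j+1}/2$. If $C$ is large, it gives a holomorphic solution of the modified equation with value $Z(t_0)$ at $t_0$, bounded by $Ce^{-L}$. Its derivatives of order at most $m$ at $t_0$ are computed from the equation, so they are those of $Z$. Cauchy's inequalities now give \eqref{eq:gev}, and likewise the bound for $v$.

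For large $j$ we have $\rho_j^{-1}\le L^\vartheta$. Also $e^{-L/10}L^{\vartheta m}\le C^mm!^\vartheta$. So the right-hand side of \eqref{eq:gev} is at most $e^{-L/10}C^{m+1}m!^{2\vartheta}$.

On $J_j$, formula \eqref{eq:vbb} gives $|\pa_t^mv|\le aC^{m+1}\tau^{-m}m!^\vartheta$, where $a\le\exp(-2\tau^{-1/\vartheta})$ for large $j$. This is at most $\exp(-\tau^{-1/\vartheta})C^{m+1}m!^{2\vartheta}$.

Hence the extensions of $Z$ and $v$ belong to $G^{2\vartheta}$ for every $\vartheta>1$.

\subsection{The two solutions}

Apply the isometry $t\mapsto t_\infty-t$. We obtain a solution of \eqref{eq:ker} for $t\le t_*:=t_\infty-t_{j_0}$, with $Z=0$ and $v=0$ for $t\le0$.

\paragraph{The leaves.} In case (c), $u$ is orthogonal on every interval to the level sets of an explicit function $T$; see \eqref{eq:veta} and \eqref{eq:Tc}. This function equals $t$ near the junctions, and all derivatives of $T-t$ tend to zero as $j\to\infty$. It is therefore a smooth periodic time function.

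In case (b), the form $dt-v\cdot dx$ satisfies the Frobenius condition. On control intervals it is a multiple of an exact form, and on damping intervals it involves only two variables. Its leaf through $(T,0)$ is the graph whose height at $\mathbf x$ is found by solving
\[
dt/dr=v(t,r\mathbf x)\cdot\mathbf x,\qquad t(0)=T,
\]
up to $r=1$. Since $v$ and $v_t$ are bounded, these graphs are entire and foliate $\{t\le t_*\}$. They define a time function $T$, which lies in $G^\sigma$ for all $\sigma>2$.

In both cases $T=t$ for $t\le0$ and at the junctions.

\paragraph{The fields.} Let $X(T,\mathbf x)$ be the point where the integral curve of $u$ through $(0,\mathbf x)$ meets the leaf $T$. Then $X$ is a diffeomorphism, and $\pa_TX$ is a multiple of $u$. By \eqref{eq:ker},
\[
X^*g_0=-N^2dT^2+q_1,\qquad (\Phi\circ X)^*g_0=-N^2dT^2+q_2,
\]
with the same $N>0$. The metric $q_2$ is Riemannian because $\Phi$ is $C^1$-close to the identity. Both spacetime metrics are flat.

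For each of them, solve the first line of \eqref{eq:evo} with $\np\A=0$ and $e^i=dx^i$ at $T=0$. This is a linear ordinary differential equation which preserves orthonormality. Taking $\hat\omega=\tilde\omega$, we get two solutions of \eqref{eq:field} with the required gauge fields and regularity.

\paragraph{The solutions are different.} Let $T_j=t_\infty-t_j'$. In the first solution the leaf $T=T_j$ is a plane, so $\chi_{AB}=0$. In the second it is the image of this plane under $\Phi$. In the coordinates $(x,y)$ of the plane,
\[
|\chi_{xx}|=|f_{xx}|+O(|\na Z|\,|\na^2Z|)=\tau^{-1}A_j\big(|\la_1|+O(e^{-L/2})\big),
\]
by Lemma \ref{lma:con} and the choice of $Y'$. By Lemma \ref{lma:damp}, for every $y$ this is nonzero somewhere in each $x$-interval of length $2\pi/k_j$. Since $X(T_j,\mathbf x)\to(0,\mathbf x)$ uniformly, the proof of Theorem \ref{thm:main} is complete. \qed

\begin{corollary}
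For every smooth shift on $\R\times\T^n$ there is a smooth positive lapse for which the flat data have two different smooth evolutions.
\end{corollary}
\begin{proof}
Push both solutions of Theorem \ref{thm:main}(c) forward by the flow of $-N^A\pa_A$ which is the identity at $t=0$.
\end{proof}

\section{Summary of the results}\label{sec:sum}

In every dimension $n+1\ge3$, the model with $\beta=0$ splits into the algebraic relations \eqref{eq:alg}, the constraints \eqref{eq:con} and the evolution equations \eqref{eq:evo}. The constraints propagate for arbitrary lapse and shift. Whether the evolution is determined depends on regularity:
\[
\boxed{\text{local uniqueness holds in $G^\sigma$ for all gauge fields}\iff\sigma\le2 .}
\]
For smooth fields uniqueness fails even on closed leaves, so the failure is not caused by a boundary or by spatial infinity. The two solutions are both flat, in agreement with geometric uniqueness. What fails is the expectation that lapse and shift select a single foliation.

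Some questions remain open. Our lapse is specially constructed and depends on time, and we make no claim about smooth solutions with an analytic or time-independent lapse. In case (b) we claim no uniform bounds on $N$ and $1/N$ at spatial infinity. On closed leaves we have proved non-uniqueness only in $C^\infty$.

\appendix

\section{Estimates in complex strips}\label{app:ck}

\subsection{A quantitative Cauchy-Kovalevskaya lemma}

We use the Nirenberg-Nishida theorem \cite{Nishida} in the following normalised form. Let $\mathcal B_r$, $0<r\le1$, be Banach spaces with $\mathcal B_r\subset\mathcal B_{r'}$ and $|\cdot|_{r'}\le|\cdot|_r$ for $r'<r$. Let $G(t,w)$ be continuous from $\R\times\{|w|_r<1\}$ to $\mathcal B_{r'}$, with
\[
|G(t,w)-G(t,w')|_{r'}\le\frac{|w-w'|_r}{r-r'},\qquad |G(t,0)|_r\le\frac1{1-r}.
\]
Then $w_t=G(t,w)$, $w(0)=0$ has a unique solution with $|w(t)|_r<1$ for $|t|<a_0(1-r)$, where $a_0>0$ is an absolute constant.

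\begin{lma}\label{lma:ck}
There is an absolute constant $K$ with the following property. Let $M\ge1$ and $0<\de<\min(\rho,1)$. Let $F(t,\mathbf x,w,p)$ be continuous in $t\in[0,\tau]$, uniformly in the other variables. Let it be holomorphic for $\mathbf x$ in the strip of radius $\rho$ and $|w|,|p|<R$, and periodic in $\mathbf x$. Suppose that
\[
|F(t,\mathbf x,w,p)-F(t,\mathbf x,w',p')|\le\frac M\tau|w-w'|+\frac\de{K\tau}|p-p'| .
\]
Put $m=\|w_0\|_\rho+\tau\sup_t\|F(t,\cdot,0,0)\|_\rho$. If $e^{KM}m\le R\de$, then $w_t=F(t,\mathbf x,w,\na w)$, $w(0)=w_0$ has a unique solution on $[0,\tau]$ holomorphic in $\mathbf x$, and
\[
\|w\|_{\rho-\de}\le e^{KM}m .
\]
The variables may have different radii. The solution depends holomorphically on any holomorphic parameters, with no loss in their domain.
\end{lma}
\begin{proof}
Let $\ell=\de/(KM)$ and $|w|_r=\|w\|_{\rho-2\ell+r\ell}+\ell\|\na w\|_{\rho-2\ell+r\ell}$, where the suprema also run over the parameters. Cauchy's inequality gives $|w_0|_1\le2m$. As long as $5m\le R\ell$, it also gives, for $|w|_r,|w'|_r<5m$,
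\[
|F(w)-F(w')|_{r'}\le\frac{2M}\tau\frac{|w-w'|_r}{r-r'},\qquad |F(w_0)|_r\le\frac{6Mm}{\tau(1-r)} .
\]
Apply the theorem to $(w-w_0)/3m$ in the time variable $2Mt/\tau$. The solution exists for a time $a_0\tau/5M$, with $\|w\|_{\rho-2\ell}\le5m$. We repeat this at most $1+5M/a_0$ times. Each repetition multiplies $m$ by at most $6$ and reduces the radius by $2\ell$. For large $K$ the total loss is at most $\de$, and the smallness condition holds throughout.
\end{proof}

\subsection{Proof of Lemma \ref{lma:stab}}

For the velocity $(v(t,x),0)$, system \eqref{eq:lin} reads
\begin{equation}\label{eq:1d}
\xi^x_t=f_x-2v\xi^x_x,\qquad f_t=-v^2\xi^x_x,\qquad \xi^y_t=f_y-v\xi^x_y-v\xi^y_x .
\end{equation}

(i) In the first two equations $y$ is a parameter. Their coefficients are bounded and $\tau\to0$, so Lemma \ref{lma:ck} applies in the variable $x$ with $M=1$ and $\de=\frac18$. Thus $f,\xi^x\lesssim1$. By Cauchy's inequality, $f_y-v\xi^x_y\lesssim1$ for $|\Im y|<3\rho_j$. The same lemma then applies to the third equation.

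(ii) With $\phi=f-v\xi^x$, system \eqref{eq:1d} becomes
\[
D\phi=-(Dv)\xi^x,\qquad D\xi^x=\phi_x+v_x\xi^x,\qquad D\xi^y=\phi_y .
\]
Let $\Psi_t$ be the flow of $v\pa_x$ starting at $t'_j$. Since $v$ is real and $\tau|v_x|\le1/j$, both $|\Psi_t'|$ and $|\Im\Psi_t(x)|/|\Im x|$ lie between $e^{-1/j}$ and $e^{1/j}$. Composition with $\Psi_t^{\pm1}$ therefore costs a radius $O(\rho_j/j)=o(\de)$.

Write $Z-Z^\flat=(f,\xi)$ and take as unknown $w=(W\phi,\xi)\circ\Psi_t$, where $W=C_1\tau/\de$ and $C_1$ is a large constant. Put $R=W^{-2}$. After a loss of radius $\de/4$ we have $|\na Z^\flat|\le R$. For $|w|,|\na w|<R$, the terms coming from $Q$ have Lipschitz constant at most $CWR=C/W$.

The whole right-hand side thus has Lipschitz constant $C/W$ in $\na w$, and $C(W|Dv|+1/\tau)$ in $w$. By \eqref{eq:vb}, Lemma \ref{lma:ck} applies with loss $\de/2$ and
\[
M=C\big(1+L^2/(k\de)\big)\le C_\ka L\rho_j/\de .
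\]
Powers of $W$ and $1/\de$ are absorbed in $\Gamma$. In the linear case $R$ is arbitrary. \qed

\section{Proof of Lemma \ref{lma:damp}}\label{app:damp}

\subsection{Case (b): a homogeneous velocity}

Let $s=(t-t_j')/\tau$. Fix $V\in\mathcal G$, positive on $(0,1)$ and zero elsewhere, with $V'=2$ on $[\frac14,\frac12]$. Put
\begin{equation}\label{eq:vbb}
v=aV(s),\qquad a=\omega^2/(k\tau),\qquad\omega=8L .
\end{equation}
Then \eqref{eq:vb} holds. The functions $(\xi^x,\phi)=\big(U,U'/(ik\tau)\big)\exp\big(ik(x-\int_{t'_j}^t v)\big)$ solve the linear system if
\[
U''=-i\omega^2V'U .
\]
Take the solution with $U(1)=1$ and $U'(1)=0$. Since $(|U|^2)''=2|U'|^2\ge0$, the function $|U|$ is nonincreasing on $[0,1]$. Equivalently, $z=U'/U$ has $\Re z\le0$. Integrating the equation also gives $|z|\le C\omega^2$.

\paragraph{Decay.} On $[\frac14,\frac12]$ we have $U''=\nu^2U$ with $\nu=(1-i)\omega$. With $z_1=z(\frac12)$,
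\[
\frac{U(1/4)}{U(1/2)}=\frac{(\nu-z_1)e^{\nu/4}+(\nu+z_1)e^{-\nu/4}}{2\nu}.
\]
Here $|\nu-z_1|\ge\omega$, and hence $|\nu+z_1|\le4|\nu-z_1|$. For large $\omega$ the ratio has modulus at least $\frac14e^{\omega/4}$. Therefore $|U(0)|\ge\frac14e^{2L}$.

\paragraph{Nondegeneracy.} We have $(\Im\bar UU')'=-\omega^2V'|U|^2$. For any fixed $d\in(0,\frac14)$, integration by parts gives
\[
|U(0)|^2\Im z(0)=-\omega^2\int_0^1V\,(|U|^2)'ds\ge\omega^2\min_{[d,1/2]}V\cdot\big(|U(d)|^2-|U(\tfrac12)|^2\big)\ge c_d|U(d)|^2,
\]
with $c_d>0$. Gronwall's lemma for $\omega|U|+|U'|$ gives $|U(0)|\le C\omega e^{C\omega d}|U(d)|$. Since $d$ is arbitrary, $\Im z(0)\ge e^{-o(L)}$.

Divide the mode by $U(0)$ and take its real part. The bounds on $B_j$ and $B_j^+$ follow from $k\rho_j=\ka L$. Moreover
\[
\la_0=-k\sin kx,\qquad \la_1=-k\big(\Re z(0)\sin kx+\Im z(0)\cos kx\big).
\]
So $\sin kx$ and $\cos kx$ are combinations of $\la_0$ and $\la_1$ with constant coefficients at most $e^{o(L)}$. The identity $\sin^2+\cos^2=1$ gives \eqref{eq:bez}. The last claim holds at the points where $\sin kx=0$.

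\subsection{Case (c): a travelling wave}

A homogeneous velocity does not have closed leaves, so on the torus we use a different one. Let $c>0$ be a small absolute constant, and put
\[
\Omega=4L/(c\tau),\qquad a=c\Omega/k,\qquad s=\Omega(t-t_j')\in[0,\Omega\tau].
\]
Let $\zeta(s)$ vanish near both ends and equal $1$ on $[1,\Omega\tau-1]$, with derivatives bounded independently of $j$. Set
\begin{equation}\label{eq:Tc}
T=t-a\zeta(s)\sin(x-s),\qquad v=-T_x/T_t=:aV .
\end{equation}
Since $a\Omega^m\to0$ for every $m$, the functions $V$, $V_x$ and $V_s$ are bounded on $|\Im x|<1$, and \eqref{eq:vb} holds.

For $l=1,2$ we look for solutions $(\xi^x,f)=(P_1,aP_2)e^{ilkx}$. By \eqref{eq:1d},
\[
P_s=c\,\mathsf M\,(il+k^{-1}\pa_x)P,\qquad \mathsf M=\begin{pmatrix}-2V&1\\-V^2&0\end{pmatrix}.
\]
Where $\zeta=1$ we have $V=\cos\theta/(1+a\Omega\cos\theta)$, with $\theta=x-s$. There $P=e^{-c\mu s}W(\theta)$ is a solution if
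\[
W'=-c\,(1+ck^{-1}\mathsf M)^{-1}(\mu+il\mathsf M)W .
\]

Write the monodromy over $0\le\theta\le2\pi$ as $1-2\pi c\,\mathsf N$. The matrix $\mathsf N$ is holomorphic in $(\mu,c,k^{-1},a\Omega)$. At $c=a\Omega=0$ it is the average of $\mu+il\mathsf M$, so
\[
\mathsf N=\begin{pmatrix}\mu&il\\-il/2&\mu\end{pmatrix},\qquad \det\mathsf N=\mu^2-l^2/2 .
\]
The zero $\mu=l/\sqrt2$ is simple, and the kernel there is spanned by $P^0=(1,i/\sqrt2)$. For small $c$ and large $j$, the implicit function theorem gives $\mu=l/\sqrt2+O(c)$ and a periodic solution $W=P^0+O(c)$ on $|\Im\theta|<1$.

Continue $P$ through the first and last unit intervals of $s$ by Lemma \ref{lma:ck}, with $M=1$ and $\de=\frac14$. On the first interval apply it to $P-P^0$. On $|\Im x|<\frac34$ we obtain
\[
P|_{s=0}=P^0+O(c),\qquad P|_{s=\Omega\tau}=O(e^{-2L}).
\]

Multiply the two modes by $-i/l$, add them and take the real part. This gives the bounds on $B_j$ and $B_j^+$. The functions $\la_0/k$ and $-\sqrt2\la_1/(\tau ak^2)$ are Laurent polynomials of degree $2$ in $e^{ikx}$. Their coefficients are holomorphic on $|\Im x|<\frac12$, and differ by $O(c)$ from those of
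\[
\cos kx+\cos2kx\qquad\text{and}\qquad\cos kx+2\cos2kx .
\]

After multiplication by $e^{2ikx}$, these two model functions become quartic polynomials in $e^{ikx}$ with no common root. Their Sylvester matrix is invertible, and its inverse stays bounded under the perturbation if $c$ is small. This gives a B\'ezout identity whose coefficients are polynomials in $e^{ikx}$, of bounded degree and with bounded holomorphic coefficients. Since $\tau ak^2=4Lk$, its real part yields \eqref{eq:bez}. The last claim holds at the points where $\cos kx=1$. \qed

\section{Proof of Lemma \ref{lma:con}}\label{app:con}

\subsection{The endpoint map}

Let $\mathcal S(\eta,Y,A)=Z(t_j')/A$, where $Z$ solves \eqref{eq:nl} with control $\eta$ and $Z(t_j)=AY$. At $A=0$ it is the endpoint map of \eqref{eq:lin}. Let $B^-$ be the state which evolves into $B_j$ under \eqref{eq:lin} with $\eta=0$.

Apply Lemma \ref{lma:ck} to the unknown $(k^4f,\xi)$, with $M=1$, $R=k^{-8}$ and $|v|\le k^{-8}$. Let $\rho_j/2\le\rho\le\rho_j$. We find that $\mathcal S$ is holomorphic on
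\[
\|\eta\|_\rho<k^{-20},\qquad\|Y-B^-\|_\rho<1,\qquad |A|(1+\|B^-\|_\rho)<k^{-20},
\]
and that $\|\mathcal S\|_{\rho-k^{-3}}\lesssim1$. The same bound holds for $Z/A$ throughout $I_j$. By Cauchy's inequalities, the derivatives of $\mathcal S$ of order at most $3$ are $\lesssim1$ on the set with half these radii.

\subsection{The first two variations}

Replace $f$ by $\tau f$ and $v$ by $\tau v$. Then \eqref{eq:lin} keeps its form in the time $s$, and $v=\na\eta+\tau^{-2}\eta_s\na\eta+O(\eta^3)$. The uncontrolled solution has $h=2\la\,dx^2$, with $\la=\la_0+s\la_1$.

At first order in $\eta$ only $\xi^x$ changes, by an amount $w$ with $w_s=-2\la\eta_x$. For $\eta=b''V$ this gives
\[
w=-2(\la b'-\la_1b)V_x,
\]
which vanishes outside the support of $b$. Hence $D_\eta\mathcal S(0,B^-,0)=0$.

The terms of second order satisfy
\[
f_s=-\la\eta_x^2,\qquad \xi^y_s=f_y-w_y\eta_x,\qquad
\xi^x_s=f_x-2w_x\eta_x-w_y\eta_y-2\tau^{-2}\la\eta_s\eta_x .
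\]
Let $\mathcal H=D_\eta^2\mathcal S(0,B^-,0)$. We integrate over $[-1,0]$, using $\int f\,ds=\int s\la\eta_x^2ds$. The components of $\mathcal H(\al''U,b''V)$ are
\begin{align*}
f&=-2U_xV_x\textstyle\int\la\al''b'',\\
\xi^y&=2(U_xV_x)_y\textstyle\int s\la\al''b''+2U_{xy}V_x\int(\la\al'-\la_1\al)b''+2U_xV_{xy}\int(\la b'-\la_1b)\al'',\\
\xi^x&=-2\tau^{-2}\big(UV_x\textstyle\int\la\al'''b''+VU_x\int\la\al''b'''\big)+\dots
\end{align*}
Each omitted term contains a factor $\int s^r\al^{(p)}b^{(q)}$ with $r,p,q\le2$. All components vanish if $\al$ and $b$ have disjoint supports.

\subsection{A right inverse}

Let $\al\in\mathcal G$ have compact support and equal $e^{s^4}$ on some interval. There, $s^r\al^{(p)}/\al$ is a polynomial of degree $3p+r$. So the functions $s^r\al^{(p)}$ with $0\le r\le2$ and $0\le p\le5$ are linearly independent. The moments
\[
m_{r,p}=\textstyle\int s^r\al^{(p)}b\,ds
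\]
can therefore be prescribed at will, by taking for $b$ a cutoff times a combination of these functions.

Fix $\iota\in\{0,1\}$. We make three choices of $b$, in which all moments not mentioned are zero. Integration by parts gives the following values of $\mathcal H(\al''U,b''V)$.
\begin{enumerate}
\item[I.] If $m_{\iota,4}=1$, then $f=-2\la_\iota U_xV_x$.
\item[II.] If $m_{\iota,3}=1$ and $m_{\iota+1,4}=-2(\iota+1)$, then $\int s^r\al''b''=0$ for $r\le2$. Hence $f=0$ and $\xi^y=2\la_\iota(U_{xy}V_x-U_xV_{xy})$.
\item[III.] If $m_{\iota,5}=1$, then $f=\xi^y=0$ and $\xi^x=-2\tau^{-2}\la_\iota(UV_x-VU_x)$.
\end{enumerate}

Let $\psi_1=\cos$ and $\psi_2=\sin$. Take four functions $\al_{\mu\nu}$ as above, with disjoint supports in $(-1,0)$, and set
\[
\eta^*=\sum_{\mu,\nu=1}^2\al_{\mu\nu}''U_{\mu\nu},\qquad U_{\mu\nu}=\psi_\mu(x)\psi_\nu(y).
\]
The list of profiles consists of the $\al_{\mu\nu}$ and the associated functions $b$. For any function $H$, summation over $\mu$ and $\nu$ gives
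\begin{align*}
V_{\mu\nu}&=\psi_\mu(x)\psi_\nu(y)H:&\textstyle\sum U_xV_x&=H,\\
V_{\mu\nu}&=\psi_\mu(x)\psi_\nu'(y)H:&\textstyle\sum(U_{xy}V_x-U_xV_{xy})&=2H,\\
V_{\mu\nu}&=\psi_\mu'(x)\psi_\nu(y)H:&\textstyle\sum(UV_x-VU_x)&=-2H .
\end{align*}

Combining $\iota=0$ and $\iota=1$ through \eqref{eq:bez}, choice I produces any prescribed $f$. Choice II then corrects $\xi^y$ without changing $f$, and choice III corrects $\xi^x$ without changing the other two. We obtain a real linear differential operator $\mathcal R$, of fixed order, from states to controls, such that
\[
\mathcal H(\eta^*,\mathcal R\Delta)=\Delta,\qquad \|\mathcal R\Delta\|_{\rho-k^{-3}}\lesssim\|\Delta\|_\rho .
\]

\subsection{Removing the error}

Let $\ve=e^{-0.3L}$. Define $E_j$ by solving \eqref{eq:lin} backwards from $B_j$ with the control $\ve\eta^*$, so that $\mathcal S(\ve\eta^*,E_j,0)=B_j$. The state $B_j$ is independent of $y$, and $\eta^*$ is bounded on the strip of radius $1$. Lemma \ref{lma:ck}, applied as above with radii $(11\rho_j,\frac34)$, gives the stated bound on $E_j$. The first variation also vanishes for the backward problem, so $\|E_j-B^-\|_{\rho_j}\lesssim\ve^2$.

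The hypotheses of the lemma now give $\|Y-B^-\|_{\rho_j}\lesssim\ve^2$, and $A_j\le\ve^3$ for large $j$. Suppose that $\|\eta-\ve\eta^*\|_\rho\le\ve^{7/4}$. By Taylor's formula, for every control $\eta'$,
\begin{equation}\label{eq:tay}
\big\|D_\eta\mathcal S(\eta,Y,A_j)\eta'-\ve\mathcal H(\eta^*,\eta')\big\|_{\rho-k^{-3}}\lesssim\ve^{7/4}\|\eta'\|_\rho .
\end{equation}

Starting from $\eta_0=\ve\eta^*$, define
\[
\Delta_p=Y'-\mathcal S(\eta_p,Y,A_j),\qquad \eta_{p+1}=\eta_p+\ve^{-1}\mathcal R\Delta_p .
\]
The hypotheses give $\|\Delta_0\|_{\rho_j-k^{-3}}\lesssim\ve^3$. Integrating \eqref{eq:tay} along the segment from $\eta_p$ to $\eta_{p+1}$ gives
\[
\|\Delta_{p+1}\|_{\rho-2k^{-3}}\lesssim\ve^{3/4}\|\Delta_p\|_\rho,
\]
with a constant independent of $p$. By the choice of $\ka$, each step multiplies the error by at most $\ve^{2/3}=e^{-L/5}$. The corrections add up to $\lesssim\ve^2$, so all the $\eta_p$ stay within $\ve^{7/4}$ of $\ve\eta^*$.

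After $5j$ steps the error is at most $e^{-jL}$. The total loss of radius is $(10j+1)k^{-3}\le\de_j$. The control $\eta_{5j}$ is real, has norm at most $2\ve\le e^{-L/4}$, and has the required properties. \qed

\end{document}
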